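\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{\sl Theorem}[section]
\newtheorem{lemma}[theorem]{\sl Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sl Definition}
\newtheorem{remark}[theorem]{\sl Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bbA{\mathbb A}
\newcommand\XG{\mathcal X^*(G)}
\newcommand\XR{\mathcal X^*(G)_{\mathbb R}}
\newcommand\sst{{\rm ss}}
\newcommand\cone{\mathop{\rm cone}\nolimits}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}

\title{Arcs and the GIT-fan of an affine variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

When a reductive group $G$ acts on an affine variety $X$, each character
of $G$ selects an open set of semi-stable points. A character is called
effective if this set is non-empty, and two characters are called
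GIT-equivalent if they select the same set. This note gives a short proof
of the theorem which opens Halic's article \cite{ha} (theorem 3.3 there).
We prove it for real characters and in every characteristic, and we do not
need the assumption, made in \cite{ha}, that $X$ is normal.
\smallskip

\noindent{\sl Theorem}\quad
{\it
Let a reductive group $G$ act on an irreducible affine variety $X$. Then
there is a rational polyhedral fan $\Delta^G(X)$ in $\XR$ such that the
relative interiors of its cones are exactly the {\rm GIT}-equivalence
classes of effective characters. It is the normal fan of a rational
polyhedron.
}
\smallskip

Halic's argument embeds $X$ in a linear representation, compactifies the
latter, and invokes the projective fan theorem of Ressayre \cite{re}. The
simplest earlier proof that we know is due to Berchtold and Hausen
\cite[theorem 2.11]{bh} for tori, and to Arzhantsev and Hausen
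\cite[theorem 3.2]{arh} for connected reductive groups; both treat rational
characters. We take from them the algebra of semi-invariants and the
description of semi-stability by orbit cones. From that point on, their
proof matches the orbits in an orbit closure with the faces of the orbit
cone, and forms the quotients of the semi-stable loci. It uses projectivity
to see that the maps between these quotients are onto, compares the closed
orbits in the fibres, and finally checks the fan axioms one by one.

We replace all these steps by one observation, lemma \ref{lm:arc}. Take an
arc leaving a point $x\in X$ in a general direction. The orders of
vanishing of the generating semi-invariants along the arc define a
polyhedron. The orbit cone of $x$ is one of its normal cones, and rescaling
the arc shows that all its normal cones are orbit cones. The sum of
finitely many such polyhedra then has $\Delta^G(X)$ as its normal fan, so
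that no fan axiom is left to verify.

Translating an arc by a torus and passing to the limit is a familiar
device. It occurs in the work of Kapranov \cite{ka} and Hu \cite{hu} on
Chow quotients, where limits of orbit closures give subdivisions of the
moment polytope, and in tropical geometry \cite{te}. For torus actions it
is also known that the GIT-fan is a normal fan: see Altmann and Hausen
\cite[corollary 10.4]{ah}, and \cite[section 2]{kei}. Our polyhedra are
analogues of the fibre polyhedra of \cite{ah}, whose construction, however,
takes the fan theorem as an input. What we add is that arcs give the
polyhedra directly, and thereby prove the fan theorem itself.

In section \ref{sct:stab} we fix the notation, and check that orbit cones
describe the numerical notion of semi-stability which \cite{ha} uses for
real characters. The theorem is proved in section \ref{sct:fan}. The
further results of \cite{ha}, on Chow rings and cohomology, are not
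considered here.


\section{Stability for real characters}\label{sct:stab}

Throughout, $K$ is an algebraically closed field, $G$ is a connected
reductive group over $K$ (see remark \ref{rmk:conn} for disconnected
groups), and $X$ is an irreducible affine $G$-variety. We write the
character group $\XG$ additively, and denote by $\lan\chi,\lambda\ran$ the
pairing of $\chi\in\XR$ with a one-parameter subgroup $\lambda$ of $G$.

We use two classical facts about a reductive group $H$ acting on an affine
variety $Y$. Both hold in any characteristic.
\begin{enumerate}
\item[(A)] The algebra $K[Y]^H$ is finitely generated, and every
$K$-algebra homomorphism $K[Y]^H\to K$ is the evaluation at a point of $Y$.
If all invariants agree at two points, then the orbit closures of these
points meet \cite[theorem 1.1 and appendix 1C]{mfk}.
\item[(B)] If the closure of the orbit of $y\in Y$ meets a closed invariant
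subset $S$, then there is a one-parameter subgroup $\lambda$ of $H$ such
that $\lim_{t\to0}\lambda(t)y$ exists and lies in $S$
\cite[theorem 1.4]{ke}.
\end{enumerate}

\begin{definition}\label{def:sst}
For $\chi\in\XR$, the {\em semi-stable locus} $X^\sst(G,\chi)$ consists of
the points $x$ such that $\lan\chi,\lambda\ran\geq0$ for every
one-parameter subgroup $\lambda$ for which $\lim_{t\to0}\lambda(t)x$
exists. We call $\chi$ {\em effective} if this locus is non-empty, and we
call $\chi,\chi'$ {\em GIT-equivalent} if $X^\sst(G,\chi)=X^\sst(G,\chi')$.
\end{definition}

This is the condition $M(\chi,x)\geq0$ of \cite[section 3]{ha}, read in any
closed equivariant embedding of $X$ into a linear representation.

For $\chi\in\XG$, let $A_\chi$ be the space of semi-invariants of weight
$\chi$, that is, of the $f\in K[X]$ with $f(gx)=\chi(g)f(x)$. Since
$G/[G,G]$ is a torus with character group $\XG$, we have
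$$
A:=\bigoplus_{\chi\in\XG}A_\chi=K[X]^{[G,G]}.
$$
By (A), this algebra is generated by finitely many non-zero semi-invariants
$f_1,\dots,f_n$. We fix them, and denote their weights by $w_1,\dots,w_n$.
As in \cite{bh,arh}, the {\em orbit cone} of $x\in X$ is
$$
\omega(x):=\cone\bigl(w_i\mid f_i(x)\neq0\bigr)\subset\XR.
$$
There are only finitely many orbit cones. An element of $A_\chi$ is a
linear combination of monomials of weight $\chi$ in the $f_i$, and
therefore
\begin{equation}\label{eq:weight}
f\in A_\chi\ \text{ and }\ f(x)\neq0\quad\Longrightarrow\quad
\chi\in\omega(x).
\end{equation}
Conversely, if a character lies in $\omega(x)$, then a positive multiple of
it is the weight of a monomial which does not vanish at $x$. For integral
$\chi$, the condition $\chi\in\omega(x)$ is thus Mumford's definition of
semi-stability.

The only purpose of the next lemma is to identify this condition with
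definition \ref{def:sst}. For integral characters it is King's criterion
\cite[proposition 2.5]{ki}. The usual proof, as in \cite[lemma 1.1]{ha},
adds one coordinate to $X$; adding several covers real characters as well.

\begin{lemma}\label{lm:sst}
For all $\chi\in\XR$, we have
$X^\sst(G,\chi)=\{x\in X\mid\chi\in\omega(x)\}$.
\end{lemma}

\begin{proof}
If $\lim_{t\to0}\lambda(t)x$ exists, then
$f_i(\lambda(t)x)=t^{\lan w_i,\lambda\ran}f_i(x)$ has a limit too, so
$\lan w_i,\lambda\ran\geq0$ whenever $f_i(x)\neq0$. Hence $x$ is
semi-stable for every $\chi\in\omega(x)$.

Suppose that $\chi\notin\omega(x)$. As $\omega(x)$ is closed, $\chi$ lies
in a simplex with rational vertices which is disjoint from $\omega(x)$.
After multiplying $\chi$ and the simplex by a positive integer, we may
assume that the vertices are characters $\chi_1,\dots,\chi_k$. Let $G$ act
on $X\times\bbA^k$, with the weights $-\chi_1,\dots,-\chi_k$ on the second
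factor. An invariant function has the form $\sum_aF_az^a$, where
$F_a\in K[X]$ is a semi-invariant of weight $\sum_ja_j\chi_j$. For
$a\neq0$ this weight is a positive multiple of a point of the simplex, so
$F_a(x)=0$ by \eqref{eq:weight}.

All invariants therefore agree at $(x,1,\dots,1)$ and $(x,0,\dots,0)$. By
(A) and (B), the first point has a limit in $X\times\{0\}$ under some
one-parameter subgroup $\lambda$. This means that
$\lim_{t\to0}\lambda(t)x$ exists and that $\lan\chi_j,\lambda\ran<0$ for
all $j$. Then $\lan\chi,\lambda\ran<0$, and $x\notin X^\sst(G,\chi)$.
\end{proof}

Since $X$ is irreducible, there is a point $x_0\in X$ at which none of the
$f_i$ vanishes. By the lemma, the effective characters form the cone
$$
\mathcal C:=\cone(w_1,\dots,w_n)=\omega(x_0).
$$


\section{The fan structure on the effective cone}\label{sct:fan}

Let $N$ be the dual vector space of $\XR$. For a non-empty rational
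polyhedron $P\subset N$ and $\chi\in\XR$, we denote by $P^\chi$ the face of
$P$ on which $\lan\chi,\cdot\ran$ is minimal. It is non-empty exactly when
$\lan\chi,\cdot\ran$ is bounded below on $P$. The {\em normal cone} of $P$
at a point $u\in P$ is
$$
\sigma(P,u):=\{\chi\in\XR\mid u\in P^\chi\}.
$$
We recall two textbook facts (see \cite[chapter 2]{st} and
\cite[chapters 7 and 8]{sch}). First, the normal cones form a rational
polyhedral fan, the {\em normal fan} of $P$, and their relative interiors
are the sets $\{\chi\mid P^\chi=F\}$, where $F$ runs over the non-empty
faces of $P$. Secondly, if $P$ is given by inequalities
$\lan w_i,\cdot\ran+c_i\geq0$, $i=1,\dots,n$, then Farkas' lemma says that
\begin{equation}\label{eq:farkas}
\sigma(P,u)=\cone\bigl(w_i\mid\lan w_i,u\ran+c_i=0\bigr).
\end{equation}
As in \cite{re,arh}, the cones of a fan may contain lines. This cannot be
avoided: for the multiplicative group $G_m$ acting on itself, the only
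GIT-class is $\R$.

The theorem of the introduction is contained in the following statement.

\begin{theorem}\label{thm:fan}
There is a rational polyhedron $P\subset N$ with the following properties:

\noindent{\rm (i)} $\chi\in\XR$ is effective if and only if
$P^\chi\neq\emptyset$;

\noindent{\rm (ii)} for effective $\chi,\chi'\in\XR$,
$$
X^\sst(G,\chi)\subseteq X^\sst(G,\chi')
\quad\Longleftrightarrow\quad
P^\chi\subseteq P^{\chi'}.
$$
Consequently, the {\rm GIT}-classes of effective characters are the
relative interiors of the cones of the normal fan of $P$.
\end{theorem}

All the geometry in the proof is in the next lemma.

\begin{lemma}\label{lm:arc}
For each $x\in X$ there are integers $c_1,\dots,c_n\geq0$ such that the
polyhedron
$$
P_x:=\{u\in N\mid\lan w_i,u\ran+c_i\geq0\text{ for }i=1,\dots,n\}
$$
has the following properties:

\noindent{\rm (i)} $\sigma(P_x,0)=\omega(x)$;

\noindent{\rm (ii)} for every $u\in P_x$ there is a point $y\in X$ with
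$\sigma(P_x,u)=\omega(y)$.
\end{lemma}

\begin{proof}
We first choose an arc at $x$ on which no $f_i$ vanishes identically, that
is, a $K$-algebra homomorphism $\gamma:K[X]\to K[[t]]$ such that
$\gamma(f)$ has constant term $f(x)$ for all $f$, and $\gamma(f_i)\neq0$
for all $i$. If $x=x_0$, we take $\gamma(f):=f(x)$. Otherwise we use that
any two points of an irreducible variety lie on an irreducible curve
\cite[section 6]{mu}. We join $x$ to $x_0$ by such a curve, and expand
functions in a local parameter $t$ of its normalization, at a point above
$x$.

Let $c_i$ be the order of $\gamma(f_i)$. Then $c_i=0$ exactly when
$f_i(x)\neq0$, so (i) follows from \eqref{eq:farkas}.

Now let $u\in P_x$. By \eqref{eq:farkas}, the cone $\sigma(P_x,u)$ depends
only on which of the defining inequalities are equalities at $u$. These
inequalities have integral coefficients, so we may assume that $u$ is
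rational, say $\lan\XG,u\ran\subseteq\frac1m\Z$. Since $A$ is graded by
$\XG$, the rule
$$
\gamma_u(f):=t^{\lan\chi,u\ran}\gamma(f),\qquad f\in A_\chi,
$$
defines a $K$-algebra homomorphism $\gamma_u:A\to K((t^{1/m}))$. The order
of $\gamma_u(f_i)$ is $\lan w_i,u\ran+c_i\geq0$, and the $f_i$ generate
$A$, so $\gamma_u$ takes its values in $K[[t^{1/m}]]$. Its constant term is
a $K$-algebra homomorphism $A\to K$, which by (A) is the evaluation at some
$y\in X$. Thus
$$
f_i(y)\neq0\quad\Longleftrightarrow\quad\lan w_i,u\ran+c_i=0,
$$
and $\omega(y)=\sigma(P_x,u)$ by \eqref{eq:farkas}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fan}]
Choose points $x_1,\dots,x_r$ such that $\omega(x_1),\dots,\omega(x_r)$ are
all the orbit cones. We put $P_j:=P_{x_j}$ and form the Minkowski sum
$$
P:=P_1+\dots+P_r,
$$
which is a rational polyhedron. A sum of independent terms is minimal
exactly when each term is minimal. Hence, for any $u_j\in P_j$,
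\begin{equation}\label{eq:sum}
u_1+\dots+u_r\in P^\chi
\quad\Longleftrightarrow\quad
\chi\in\sigma(P_j,u_j)\text{ for all }j.
\end{equation}

(i) If $P^\chi\neq\emptyset$, then $\chi\in\mathcal C$ by \eqref{eq:sum}
and \eqref{eq:farkas}. Conversely, each $w_i$ is bounded below on every
$P_j$, so each $\chi\in\mathcal C$ is bounded below on $P$.

(ii) By lemma \ref{lm:sst}, the left-hand side says that every orbit cone
which contains $\chi$ also contains $\chi'$.

\noindent($\Rightarrow$)\quad Let $u_1+\dots+u_r\in P^\chi$, with
$u_j\in P_j$. The cones $\sigma(P_j,u_j)$ contain $\chi$ by \eqref{eq:sum},
and they are orbit cones by lemma \ref{lm:arc}. So they contain $\chi'$,
and $u_1+\dots+u_r\in P^{\chi'}$.

\noindent($\Leftarrow$)\quad Suppose that
$\chi\in\omega(x_k)=\sigma(P_k,0)$. By (i) there is a point
$u_1+\dots+u_r\in P^\chi$, and by \eqref{eq:sum} we may take $u_k=0$. This
point lies in $P^{\chi'}$, so $\chi'\in\sigma(P_k,0)=\omega(x_k)$.

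By (i) and (ii), the GIT-classes of effective characters are the sets
$\{\chi\mid P^\chi=F\}$, with $F$ a non-empty face of $P$. These are the
relative interiors of the cones of the normal fan.
\end{proof}

\begin{remark}\label{rmk:irred}
Irreducibility served only to find $x_0$ and the arc, but it is essential.
Let $G_m^2$ act on $\bbA^3$ with the weights $(1,0)$, $(0,1)$, $(1,1)$. For
$x=(0,0,1)$ and the arc $(t,t,1)$, the polyhedron $P_x$ has the vertices
$(-1,1)$ and $(1,-1)$. The corresponding rescaled arcs are $(1,t^2,1)$ and
$(t^2,1,1)$. Their limits $(1,0,1)$ and $(0,1,1)$ have as orbit cones the
two halves into which the diagonal cuts the positive quadrant.

These two points are missing from the union of the plane $\{z_3=0\}$ and
the axis $\{z_1=z_2=0\}$. For this reducible set, one GIT-class is the open
quadrant with its diagonal removed, which is not convex. In particular, the
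theorem does not pass formally from a linear representation to its closed
invariant subsets, and this is why we have worked on $X$ itself.
\end{remark}

\begin{remark}\label{rmk:conn}
The proof also applies to a disconnected reductive group $G$ acting on an
irreducible $X$. One replaces $[G,G]$ by the intersection $H$ of the
kernels of all characters. Then $H$ is reductive and $G/H$ is
diagonalizable, so that again $A=K[X]^H$. Fact (B) for $G$ follows from the
same fact for the identity component $G^\circ$, because a $G$-orbit is a
finite union of translates of a $G^\circ$-orbit.
\end{remark}


\end{document}
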